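\documentclass[fleqn,a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\mH{\mathcal{MH}}
\def\opp{\mathrm{opp}}
\def\uctau{c^{\uparrow}(\tau)}
\def\lctau{c^{\downarrow}(\tau)}
\def\ubtau{\overline{\tau}^{\uparrow}}
\def\Lu{\L{}ukasiewicz}

\newtheorem{claim}{Claim}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title[Labelled maps and hypermaps]{A short proof of the bijection between
labelled maps and hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the bijection of Bouttier, Fusy and Guitter
  between suitably labelled maps and well-labelled hypermaps, which underlies
  their computation of the two-point function of general planar maps and
  hypermaps. Splitting the vertices of a suitably labelled map produces a
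  permutation and a plane forest. Listing the forest in postorder produces a
  second permutation, and the two permutations code the hypermap. The proof
  allows any face degrees, any number of local minima and any genus. It also
  identifies the inverse mapping and gives all the correspondences of
  parameters.
\end{abstract}

\maketitle

\section{Introduction}

Distances in random planar maps are usually studied through bijections with
labelled trees. The bijection of Cori, Vauquelin and Schaeffer \cite{CV,Sch}
led in this way to the order of magnitude of distances in quadrangulations
\cite{CS}. It was extended to arbitrary face degrees by Bouttier, Di~Francesco
and Guitter (BDG) \cite{BDG}, and to quadrangulations whose labels have several
local minima by Miermont \cite{Mi} and by Ambj\o rn and Budd \cite{AB}.
Bouttier, Fusy and Guitter \cite[Theorem~1]{BFG} combined the two extensions
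for bipartite maps into one bijection $\Phi$, between suitably labelled maps
and well-labelled hypermaps. Applying it twice, they encoded vertex-pointed
hypermaps by mobiles \cite[Theorem~2]{BFG}, and from there computed two-point
functions of maps with unbounded face degrees. The purpose of this paper is to
give a simpler proof of these two theorems.

The proof in \cite{BFG} consists of three topological arguments. The first
shows that the image of a map is connected, by moving through an auxiliary
triangulation towards a local minimum. The second examines the faces created by
the candidate inverse $\Psi$ to get $\Phi\circ\Psi=\mathrm{Id}$. The third
looks at extremal labels on both sides of each edge to get
$\Psi\circ\Phi=\mathrm{Id}$. We need none of them, because $\Phi$ factors into
two steps that are each reversible (see Figure~\ref{fig:overview}). First,
split the vertices of the map so that each piece has at most one descending
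edge. What remains is a plane forest, together with a permutation $\sigma$
which tells how to put the pieces back. Second, list each tree in postorder, so
as to form the cycles of a permutation $\pi$. A one-line identity shows that
$\sigma$ and $\pi$ are the vertices and the light faces of the hypermap given
by $\Phi$.

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[scale=.9,font=\small,
    w/.style={circle,draw,fill=white,inner sep=1.5pt},
    k/.style={circle,fill,inner sep=2pt}]
    \begin{scope}
      \node[w] (x) at (0,0) {0};     \node[w] (y) at (-1.4,1.4) {1};
      \node[w] (u) at (1.4,1.4) {1}; \node[w] (t) at (0,1.4) {1};
      \node[w] (z) at (0,2.8) {2};
      \draw (x) -- node[below left]{$a$} (y) -- node[above left]{$c$} (z);
      \draw (x) -- node[below right]{$b$} (u) -- node[above right]{$d$} (z);
      \draw (t) -- node[right,pos=.35]{$h$} (z);
    \end{scope}
    \begin{scope}[xshift=4.6cm]
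      \node[w] (x) at (0,0) {0};     \node[w] (y) at (-1.2,1.4) {1};
      \node[w] (u) at (1.2,1.4) {1}; \node[w] (t) at (0,1.4) {1};
      \node[w] (z1) at (-.7,2.8) {2}; \node[w] (z2) at (0,2.8) {2};
      \node[w] (z3) at (.7,2.8) {2};
      \draw (x) -- node[below left]{$a$} (y) -- node[left]{$c$} (z1);
      \draw (x) -- node[below right]{$b$} (u) -- node[right]{$d$} (z3);
      \draw (t) -- node[right]{$h$} (z2);
    \end{scope}
    \begin{scope}[xshift=9.2cm]
      \node[w] (y) at (-1.4,1.4) {1}; \node[w] (u) at (1.4,1.4) {1};
      \node[w] (z) at (0,2.8) {2};
      \node[k] (p) at (0,.6) {};      \node[k] (q) at (-1.4,2.8) {};
      \draw (y) -- node[left]{$a$} (q) -- node[above]{$c$} (z);
      \draw (p) -- node[below right]{$b$} (u);
      \draw (p) to[bend left=35] node[left]{$h$} (z);
      \draw (p) to[bend right=35] node[right]{$d$} (z);
    \end{scope}
    \draw[<->,thick] (2,1.4) -- (2.8,1.4);
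    \draw[<->,thick] (6.4,1.4) -- (7.2,1.4);
  \end{tikzpicture}
  \caption{Left: a suitably labelled map. Middle: its forest. The splitting is
    recorded by $\sigma=(a)(b)(c\,h\,d)$ and the postorder is
    $\pi=(c\,a\,d\,b)(h)$. Right: the star-representation of the hypermap,
    with white vertices $\sigma$, faces $\pi$ and black vertices
    $\sigma\pi=(c\,a)(d\,b\,h)$.}
  \label{fig:overview}
\end{figure}

Both steps have appeared before in the case of a single tree. Marckert and
Mokkadem \cite{MM} rewrite Schaeffer's construction as the gluing of a
``doddering tree'', whose heights are the labels read along the contour. The
splitting of vertices is due to Bernardi \cite{Be}. Bernardi and Chapuy
\cite{BC}, whose work is the closest to ours, extend it to any genus using
restrictions of permutations, and our identity~\eqref{eq:key} is a variant of a
lemma in their Section~3. They recover the case of one local minimum
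\cite[Proposition~7.4]{BC} by specializing a general theorem on rooted maps
with a left-connected orientation. More recently, Buc-d'Alch\'e \cite{Bu}
described the objects of \cite{BFG} by paths and permutations in order to apply
the bijection to $\beta$-ensembles. Our contribution is to observe that the two
steps prove the whole theorem on their own, provided that one uses no root and
sets connectedness and planarity aside until the end. The splitting is then
just a factorization in a symmetric group, with no constraint linking the two
factors.

Section~\ref{sec:bij} proceeds as follows. We recall the definitions
(Section~\ref{sec:def}) and state the main theorem (Section~\ref{sec:thm}),
from which we derive the mirror bijection (Section~\ref{sec:mirror}) and the
encoding of pointed hypermaps by mobiles (Section~\ref{sec:mob}). These four
sections follow \cite{BFG} and are included to make the paper self-contained.
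The new proof is in Section~\ref{sec:proof}, which can be read right after
Section~\ref{sec:thm}, and it is carried over to other surfaces in
Section~\ref{sec:genus}. Section~\ref{sec:conc} gathers a few comments.

\section{Bijections}
\label{sec:bij}

\subsection{Labelled maps and hypermaps: definitions}
\label{sec:def}

Maps have at least one edge and, until Section~\ref{sec:proof}, are drawn on
the oriented sphere. A map with integer labels $\ell(v)$ on its vertices is
\emph{suitably labelled} if the labels at the two ends of every edge differ by
exactly $1$. These maps form the set $\cB$. A vertex is a \emph{local min} if
it has no neighbor of smaller label, and a \emph{local max} if it has no
neighbor of larger label. Reading the labels clockwise around a face, that is
with the face on the right, gives a cyclic sequence called its \emph{cw-type}.
The reversed sequence is its \emph{ccw-type}.

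A \emph{hypermap} $H$ is a map with dark and light faces, every edge bordering
one face of each kind. We direct each edge so that its dark face is on the
right. When there is an edge $v\to u$, we say that $v$ is a \emph{right
neighbor} of $u$. To get the \emph{star-representation} $S$ of $H$, color the
vertices of $H$ white, join the corners of each dark face to a black vertex
placed in that face, and erase the edges of $H$. This identifies hypermaps with
maps whose vertices are properly colored black and white, the light faces of
$H$ becoming the faces of $S$.

A hypermap with integer labels on its vertices is \emph{well-labelled} if
$\ell(u)\geq\ell(v)-1$ for every edge $v\to u$. These hypermaps form the set
$\cH$. A vertex is a \emph{right local max} (resp.\ \emph{right local min}) if
it has no right neighbor of larger (resp.\ smaller) label. We write $\min(f)$
and $\max(f)$ for the extreme labels around a light face $f$.

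Finally, let $\tau$ be a cyclic sequence of integers which drops by at most $1$
at each step. Its \emph{lower completion} $\lctau$ is formed by inserting
$i-1,\ldots,j-1$ within each step from a term $i$ to a term $j\geq i$.
Inserting $i+1,\ldots,j+1$ instead gives the \emph{upper completion} $\uctau$.
The terms inserted in the latter case, read backwards, form the \emph{upper
complement} $\ubtau$.

\subsection{Labelled maps and hypermaps: the bijection}
\label{sec:thm}

The mapping $\Phi$ is given by the \emph{BDG rules}. Given $B\in\cB$, put a
black vertex in each face, tour the face clockwise, and join the black vertex
to every corner from which the tour steps down to a smaller label. Then erase
the edges and the local min of $B$. Call $S$ the resulting figure.

The mapping $\Psi$ starts from the star-representation of some $H\in\cH$. In
each face $f$, add a vertex $v_f$ labelled $\min(f)-1$ and draw one arc from
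every white corner. If the corner has label $\min(f)$, the arc goes to $v_f$.
If it has label $i>\min(f)$, the arc follows the boundary of $f$
counterclockwise and ends at the first white corner of label $i-1$. Then erase
the black vertices and their edges. Call $\Psi(H)$ the resulting figure.

\begin{theo}[{\cite[Theorem~1]{BFG}}]\label{theo:main}
  For $B\in\cB$, the figure $S$ is the star-representation of a well-labelled
  hypermap $\Phi(B)$. For $H\in\cH$, the arcs can be drawn without crossings
  and $\Psi(H)$ is a suitably labelled map. The mappings $\Phi$ and $\Psi$ are
  mutually inverse bijections between $\cB$ and $\cH$. Moreover, if
  $H=\Phi(B)$:
  \begin{itemize}
  \item[(i)] the vertices of $H$ are the vertices of $B$ other than its local
    min, with the same labels, and the right local max of $H$ are exactly the
    local max of $B$;
  \item[(ii)] the light faces of $H$ correspond to the local min of $B$, a
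    face $f$ giving a vertex of label $\min(f)-1$;
  \item[(iii)] the dark faces of $H$ correspond to the faces of $B$, cw-type
    $\tau$ giving cw-type $\lctau$.
  \end{itemize}
\end{theo}

We prove this in Section~\ref{sec:proof}, after drawing its consequences.

\subsection{The mirror version}
\label{sec:mirror}

Let $\opp$ change the sign of all labels. The set $\mH=\opp(\cH)$ of
\emph{mirror-well-labelled} hypermaps is defined by the condition
$\ell(u)\leq\ell(v)+1$ for every edge $v\to u$. Put
$\Phi^-=\opp\circ\Phi\circ\opp$.

\begin{coro}\label{coro:mirror}
  The mapping $\Phi^-$ is a bijection from $\cB$ to $\mH$. The vertices of
  $H=\Phi^-(B)$ are the vertices of $B$ other than its local max, with the same
  labels, and the right local min of $H$ are exactly the local min of $B$. The
  light faces $f$ of $H$ correspond to the local max of $B$, with label
  $\max(f)+1$. The dark faces of $H$ correspond to the faces of $B$, ccw-type
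  $\tau$ giving ccw-type $\uctau$.
\end{coro}

\begin{proof}
  Change signs in Theorem~\ref{theo:main}. For the last assertion, reversing
  and negating $\tau$ turns a step $i,j$ with $j\geq i$ into the step $-j,-i$.
  There the lower completion inserts $-j-1,\ldots,-i-1$, which becomes
  $i+1,\ldots,j+1$ when we reverse and negate again.
\end{proof}

\subsection{Specialization to mobiles and pointed hypermaps}
\label{sec:mob}

A \emph{mobile} is the star-representation of an element of $\cH$ which has a
single light face $f$, with $\min(f)=1$. It inherits the terminology of
hypermaps, the cw-type of a black vertex being that of its dark face. In a
finite strongly connected directed graph with a pointed vertex $v_0$, the
\emph{geodesic labelling} assigns to $u$ the length $d(u)$ of a shortest
directed path from $v_0$ to $u$. This applies to hypermaps, where every edge
lies on the directed contour of a dark face. It also applies to bipartite maps
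if edges may be used both ways, and the labelling is then suitable by parity.

\begin{claim}\label{claim:geod}
  The geodesic labelling is the only integer labelling $\ell$ which vanishes at
  $v_0$, increases by at most $1$ along each directed edge, and makes $v_0$ the
  unique vertex with no incoming edge from a smaller label.
\end{claim}

\begin{proof}
  Clearly $d$ has these properties. If $\ell$ has them, following a shortest
  path gives $\ell(u)\leq d(u)$. Walking backwards from $u$ through decreasing
  labels leads to $v_0$ in at most $\ell(u)$ steps, so $d(u)\leq\ell(u)$.
\end{proof}

\begin{theo}[{\cite[Theorem~2]{BFG}}]\label{theo:mob}
  Vertex-pointed hypermaps $H$, with their geodesic labelling, are in bijection
  with mobiles $M$, in such a way that:
  \begin{itemize}
  \item the light faces $f$ of $H$ correspond to the right local max of $M$,
    with label $\max(f)+1$;
  \item the unpointed vertices of $H$ correspond to the other white vertices of
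    $M$, with the same labels;
  \item the dark faces of $H$ correspond to the black vertices of $M$, with the
    same degrees, ccw-type $\tau$ giving cw-type $\ubtau$.
  \end{itemize}
  In particular, all dark faces of $H$ have degree $p$ iff all black vertices
  of $M$ do.
\end{theo}

\begin{proof}
  Consider the maps $B\in\cB$ with a unique local min, labelled $0$ (by
  Claim~\ref{claim:geod}, these are the vertex-pointed bipartite maps). They
  are in bijection with mobiles under $\Phi$. Under $\Phi^-$, they are in
  bijection with the elements of $\mH$ with a unique right local min, labelled
  $0$, which are the vertex-pointed hypermaps by Claim~\ref{claim:geod}. So
  $\Phi\circ(\Phi^-)^{-1}$ is the desired bijection, and the first two items
  follow from Theorem~\ref{theo:main}(i) and Corollary~\ref{coro:mirror}.

  A dark face of ccw-type $\tau$ comes from a face of $B$ of ccw-type $\uctau$.
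  The BDG rules select the terms of $\uctau$ that are reached by a rise, which
  are exactly the inserted terms. Read clockwise, they form $\ubtau$. As
  $\uctau$ has equally many rises and descents, $\tau$ and $\ubtau$ have the
  same length.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
\label{sec:proof}

The only outside fact we use is the classical coding of maps
\cite[Chapter~1]{LZ}: a map on a closed oriented surface amounts to a connected
graph with a cyclic order of the half-edges at each vertex, and it is planar
iff its Euler characteristic is $2$.

Permutations are composed from right to left. If $\theta$ permutes a finite set
$D$ and $E\subset D$, let $\theta_E$ be the permutation of $E$ obtained by
erasing the other elements from the cycles of $\theta$. A permutation $\sigma$
of $E$ is extended to $D$ by the identity. Then
\begin{equation}\label{eq:key}
  (\sigma\theta)_E=\sigma\,\theta_E,
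\end{equation}
since the iterates of $e\in E$ under $\theta$ and under $\sigma\theta$ agree
until they return to $E$, at which point $\sigma$ acts once.

\subsubsection{Coding by permutations.}
Fix a nonempty finite set $E$ of edge names and a function
$\ell:E\to\mathbb{Z}$. Until Section~\ref{sec:phi}, we require neither
connectedness nor planarity.

In a suitably labelled map, the edge $e$ joins labels $\ell(e)$ and
$\ell(e)-1$. We also write $e$ for its \emph{descending} half-edge, attached to
the higher end, and $\bar e$ for its \emph{ascending} half-edge, and we set
$\ell(\bar e)=\ell(e)-1$. Let $D\supset E$ be the set of all half-edges and let
$\alpha$ exchange each $e$ with $\bar e$. The map is coded by the permutation
$\rho$ of $D$ which turns counterclockwise around vertices, and the cycles of
$\rho\alpha$ are the clockwise tours of its faces. So the set of codes is
\[
  \cB_E=\{\rho:\ \ell\circ\rho=\ell\}.
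\]

In a star-representation, the edge $e$ has its white end labelled $\ell(e)$.
Let $\sigma$ and $\delta$ be the permutations of $E$ which turn
counterclockwise around white vertices and clockwise around black vertices,
respectively. Give the name $e$ to the white corner that follows the edge $e$
counterclockwise. Walking counterclockwise around a face from that corner, we
follow the edges $e$ and $\delta(e)$ and reach the corner
$\sigma^{-1}\delta(e)$. Hence the faces are the cycles of
$\pi=\sigma^{-1}\delta$. The edges of the hypermap go from each corner $e$ to
the corner $\pi(e)$, so the set of codes of well-labelled hypermaps is
\[
  \cH_E=\{(\sigma,\pi):\ \ell\circ\sigma=\ell,\quad \ell\circ\pi\geq\ell-1\}.
\]
We call $\pi$ a \emph{\Lu{} permutation} when $\ell\circ\pi\geq\ell-1$.

The BDG rules draw one edge just before each descending half-edge $e$, in
counterclockwise order around its vertex. If we name this edge $e$, they read
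\begin{equation}\label{eq:bdg}
  \sigma=\rho_E,\qquad \delta=(\rho\alpha)_E.
\end{equation}

\subsubsection{From maps to forests, and from forests to hypermaps.}
Call $\lambda\in\cB_E$ a \emph{forest} if $\lambda_E$ is the identity, that is,
if no vertex has two descending half-edges. A cycle, or a path between two
local min, would have two descending half-edges at its highest vertex. So each
component of a forest is a plane tree with a single local min, its \emph{root}.
We name every other vertex after its descending half-edge, which leads to its
\emph{parent}.

\begin{claim}\label{claim:split}
  The product $(\sigma,\lambda)\mapsto\rho=\sigma\lambda$ is a bijection onto
  $\cB_E$ from the pairs made of a label-preserving permutation of $E$ and a
  forest. Its inverse is given by $\sigma=\rho_E$ and
  $\lambda=\sigma^{-1}\rho$.
\end{claim}

\begin{proof}
  By~\eqref{eq:key}, $(\sigma^{-1}\rho)_E$ is the identity iff
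  $\sigma=\rho_E$.
\end{proof}

Concretely, $\lambda$ arises by cutting the cycles of $\rho$ before each
descending half-edge, and the local min are left intact. With $A_1,\ldots,A_r$
denoting possibly empty lists of ascending half-edges,
\begin{equation}\label{eq:cut}
  (e_1A_1\,e_2A_2\cdots e_rA_r)
  =(e_1\,e_2\cdots e_r)\cdot(e_1A_1)(e_2A_2)\cdots(e_rA_r).
\end{equation}

The second step is the familiar fact that a plane tree is determined by the
heights of its vertices in postorder.

\begin{claim}\label{claim:post}
  The mapping $\lambda\mapsto\pi=(\lambda\alpha)_E$ is a bijection from forests
  to \Lu{} permutations. Each cycle of $\pi$ consists of the non-root vertices
  of one tree.
\end{claim}

\begin{proof}
  For each non-root vertex $(e\,\bar e_1\cdots\bar e_k)$ of $\lambda$, with
  children $e_1,\ldots,e_k$ and $k\geq0$, define recursively the word
  \begin{equation}\label{eq:word}
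    W(e)=W(e_1)\cdots W(e_k)\,e .
  \end{equation}
  It lists the descending half-edges met by the tour $\lambda\alpha$ from
  $\bar e$ to $e$. The tree with root $(\bar e_1\cdots\bar e_k)$ thus
  contributes the cycle $(W(e_1)\cdots W(e_k))$ to $\pi$.

  Call \emph{block} a word whose labels drop by at most $1$ at each step, and
  whose last label is strictly smaller than all the others. By induction each
  $W(e)$ is a block, so $\pi$ is a \Lu{} permutation. Conversely, a cycle of a
  \Lu{} permutation factors in exactly one way into blocks with equal last
  labels: cut after each letter of minimal label. This determines a root and
  its children. If we remove the last letter $e$ from a block, what is left is
  empty or ends with its minimal label $\ell(e)+1$, so it factors uniquely in
  the same way. This determines the ordered children of $e$. By induction,
  $\pi$ comes from exactly one forest.
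\end{proof}

\subsubsection{Proof that $\Phi$ is a bijection.}
\label{sec:phi}
The two claims compose into a bijection
$\rho\mapsto(\sigma,\lambda)\mapsto(\sigma,\pi)$ from $\cB_E$ to $\cH_E$. We
have $\sigma=\rho_E$ and, by~\eqref{eq:key},
\[
  \delta=\sigma\pi=\sigma\,(\lambda\alpha)_E=(\sigma\lambda\alpha)_E
  =(\rho\alpha)_E .
\]
This is~\eqref{eq:bdg}, so our bijection is the one given by the BDG rules.

Let $B$ and $S$ be the objects coded by $\rho$ and $(\sigma,\pi)$. The local
min of $B$ are the roots of the forest, and every face of $B$ has a descent, so
we have the following dictionary.
\[
  \begin{array}{l|l|l}
    & \text{in } B & \text{in } S\\ \hline
    \text{elements of } E & \text{edges} & \text{edges}\\
    \text{cycles of } \sigma & \text{vertices other than local min}
      & \text{white vertices}\\
    \text{cycles of } \pi & \text{local min} & \text{faces}\\
    \text{cycles of } \delta & \text{faces} & \text{black vertices}
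  \end{array}
\]
Hence $B$ and $S$ have the same Euler characteristic. By~\eqref{eq:cut}, the
graph of $B$ is the forest with the vertices in each cycle of $\sigma$ merged.
As the trees are given by the cycles of $\pi$, this graph is connected iff
$\langle\sigma,\pi\rangle=\langle\sigma,\delta\rangle$ is transitive on $E$,
that is, iff $S$ is connected. So $B$ is connected and planar iff $S$ is. In
that case the figure drawn by the BDG rules is a connected graph on the sphere,
hence a map, namely $S$. All our constructions commute with renaming the edges.
We may therefore forget the names, and $\Phi$ is a bijection from $\cB$ to
$\cH$.

\subsubsection{Proof that $\Psi=\Phi^{-1}$.}
Let $H\in\cH$ have code $(\sigma,\pi)$ and let $\lambda$ be the forest of
$\pi$. We check that $\Psi$ simply draws $\lambda$. In a face $f$, the corners
of label $\min(f)$ are the children of the root, and they are joined to $v_f$
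in their cyclic order. In~\eqref{eq:word}, the letters between $e_i$ and $e$
have labels at least $\ell(e_i)$, so the arc from the corner $e_i$ ends at its
parent $e$. Each corner passed on the way has its own parent in $W(e)$, so its
arc ends at $e$ or earlier. The arcs can therefore be drawn without crossings,
the longer ones passing over the shorter ones.

Turning counterclockwise in the corner $e$, we meet the outgoing arc and then
the incoming arcs from the longest to the shortest, that is
$e,\bar e_1,\ldots,\bar e_k$. Around a white vertex these lists follow each
other in the order $\sigma$. By~\eqref{eq:cut}, the figure $\Psi(H)$ has code
$\sigma\lambda$. It is thus connected, and it is the map $\Phi^{-1}(H)$.

\subsubsection{Proof of the parameter correspondence.}
The three correspondences are those of the dictionary, and (ii) holds because
the roots are the vertices $v_f$. In the clockwise tour of a face of $B$,
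consider two successive descents $\delta^{-1}(e)$ and $e$, starting from labels
$i$ and $j$. If $j=i-1$, no corner lies between the two selected ones.
Otherwise $j\geq i$ and the tour climbs through corners labelled
$i-1,\ldots,j-1$. This proves (iii).

The two selected corners are joined by an edge $v\to u$ of $H$, and every edge
of $H$ arises in this way. We have $\ell(v)>\ell(u)$ iff the tour reaches $u$
from above just before leaving along $e$, that is, iff $\rho^{-1}(e)$ is
ascending. So a vertex $u$ of $H$ has a right neighbor of larger label iff,
around $u$ in $B$, some descending half-edge directly follows an ascending one.
Since $u$ has a descending half-edge, this happens iff it also has an ascending
one, that is, iff $u$ is not a local max. This proves (i), and
Theorem~\ref{theo:main}. \hfill$\square$

\subsection{Higher genus}
\label{sec:genus}

Theorems~\ref{theo:main} and~\ref{theo:mob} and Corollary~\ref{coro:mirror}
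hold on every closed connected oriented surface $\Sigma$, as noted in
\cite{BFG}. Indeed, the bijection between codes preserves connectedness and the
Euler characteristic, whatever its value. The sphere was used only to say that
the connected graph $G$ drawn by $\Phi$ or by $\Psi$ is a map, and on $\Sigma$
this follows from a standard count.

Let $k$ be the number of faces of the code of $G$. These faces are the boundary
circles of a thin neighborhood of $G$. Since the code has Euler characteristic
$\chi(\Sigma)$, the complement of that neighborhood has Euler characteristic
$k$. A component of the complement with $b\geq1$ boundary circles has Euler
characteristic at most $b$, with equality only for a disk. The numbers $b$ add
up to $k$, so every component is a disk and $G$ is a map on $\Sigma$.

\section{Conclusion}
\label{sec:conc}

We have seen that a suitably labelled map and its well-labelled hypermap carry
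the same data: a plane forest and a label-preserving permutation of its
non-root vertices. Let us end with two comments.

First, the bijection commutes with renaming the edges, so it preserves
automorphism groups. It therefore respects the symmetry factors with which
unrooted maps are counted in two-point functions.

Second, what we have simplified is the bijective part of \cite{BFG}. Its
explicit two-point functions are then obtained by solving recurrences for the
generating functions of mobiles. That is a separate matter, which the present
argument leaves unchanged.

\end{document}
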